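\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\mathrm{sm}}

\title{Weak approximation without free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that weak approximation over function fields of curves does not imply separable rational connectedness, or even separable uniruledness, in any positive characteristic. More precisely, a general inseparable cover $z^p=f(x_0,\ldots,x_n)$ of $\PP^n$, $n\geq 3$, satisfies weak approximation at all places whenever it is Fano. This includes Koll\'ar's examples of Fano varieties that are not separably uniruled. Resolving their singularities, we obtain smooth projective varieties on which any finite collection of jets is realized by a rational curve, although no rational curve is free. In characteristic $2$ there is such a threefold.
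\end{abstract}

\maketitle

The purpose of this note is to separate the two properties studied by Starr and Tian in \cite{ST}. We prove weak approximation for a class of Fano varieties in positive characteristic that are not separably rationally connected. Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

We begin with the terminology.

\begin{defn}
Let $Y$ be a smooth $k$-variety, not necessarily proper. A nonconstant morphism $h:\PP^1\to Y$ is \textbf{free} (resp. \textbf{very free}) if $h^*T_Y$ is globally generated (resp. ample). A smooth projective variety is \emph{separably uniruled} (resp. \emph{separably rationally connected}) if and only if it carries a free (resp. very free) curve \cite[IV.1.9, IV.3.7]{Kollar96}.

Let $X$ be a $k$-variety with smooth locus $X^{\sm}$, and let $K=k(B)$ be the function field of a smooth projective curve. We say that $X$ satisfies \textbf{weak approximation} over $K$ if, for every finite set $S$ of places, the image of
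$$
X^{\sm}(K)\to \prod_{v\in S}X^{\sm}(K_v)
$$
is dense. For $X$ smooth and projective, this says that every morphism from a finite subscheme of $B$ to $X$ extends to $B$.
\end{defn}

Hassett and Tschinkel proved weak approximation at places of good reduction for rationally connected fibrations in characteristic zero \cite{HT}. In characteristic $p$, Starr, Tian and Zong \cite{STZ} and Starr and Tian \cite{ST} treated Fano complete intersections of index at least $2$ at places of strong potentially good reduction, when $p$ exceeds the degrees. They do so by showing that the special fiber is separably rationally connected. According to \cite{XX}, Starr and Tian have since proved weak approximation for all smooth projective separably rationally connected varieties over $k(B)$, in work that is not yet published. This leaves the converse.

\begin{ques}\label{ques}
If a smooth projective variety satisfies weak approximation, is it separably rationally connected?
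\end{ques}

Over $\mathbb{C}$ the answer is yes, because weak approximation over $\mathbb{C}(t)$ gives a rational curve through any two points. In characteristic $p$ we test the question on the following varieties. For a form $f$ of degree $pd$ in $x_0,\ldots,x_n$, put
$$
X_f=\{z^p=f(x_0,\ldots,x_n)\}\subset \PP(1,\ldots,1,d).
$$
The smooth locus of $X_f$ is defined by $\nabla f(x)\neq 0$, and the dualizing sheaf is $\OO((p-1)d-n-1)$. So $X_f$ is Fano exactly when $(p-1)d\leq n$. Our main result covers this whole range.

\begin{thm}\label{thm:main}
Assume that $n\geq 3$, $pd\geq 3$ and $(p-1)d\leq n$. For every $f$ in a dense Zariski open subset of the space of forms of degree $pd$, the variety $X_f$ satisfies weak approximation over the function field of every curve over $k$.
\end{thm}

These are the covers that Koll\'ar used in \cite{Kollar95} to produce Fano varieties with unexpected differential forms. Thus Question \ref{ques} has a negative answer, in a strong sense.

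\begin{cor}\label{cor:main}
Assume that $n\geq 3$ and $(p-1)d\leq n\leq pd-1$, and let $f$ be general. Then $X_f$ has a smooth projective resolution $\wt{X}$ with the following properties.
\begin{enumerate}
\item For every smooth projective curve $B$, every morphism from a finite subscheme of $B$ to $\wt{X}$ extends to $B$.
\item $H^0(\wt{X},\Omega^{n-1}_{\wt{X}})\neq 0$. In particular, $\wt{X}$ is not separably rationally connected.
\item If $n\leq pd-2$, then $\wt{X}$ contains no free rational curve.
\end{enumerate}
\end{cor}

\begin{rem}
All three properties hold for $p=2$, $n=d=3$, and for every odd $p$ with $d=2$, $n=2p-2$. Since ``general'' is a Zariski open condition, there are examples over $\ol{\mathbb{F}}_p$.
\end{rem}

The usual smoothing of combs is not available on $\wt{X}$. Instead we construct a smooth quasi-projective variety $Y$ with an inseparable morphism $Y\to X_f^{\sm}$ that is surjective on $k((t))$-points, and we find a very free curve on $Y$. The construction expands the coordinates in a $p$-basis, so it is a variant of Weil restriction along Frobenius. That device is familiar from bounds for the number of rational points, as in \cite{BV}. Here it is used to produce points.

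The variety $Y$ is not proper, and for this reason we need the following recent theorem of J.~Xu and Z.~Xu.

\begin{thm}[{\cite[Corollary 1.3]{XX}}]\label{thm:XX}
Let $U$ be a smooth quasi-projective variety over an algebraically closed field, and assume that $U$ contains a very free curve. Then every morphism from a finite subscheme of $\PP^1$ to $U$ extends to a morphism $\PP^1\to U$.
\end{thm}

This approximates integral local points. N\'eron's smoothening process \cite[Chapter 3]{BLR} extends it to all local points.

\begin{prop}\label{prop:open}
A smooth quasi-projective $k$-variety $Y$ containing a very free curve satisfies weak approximation over every function field $K=k(B)$.
\end{prop}

\begin{proof}
Let $v_1,\ldots,v_r$ be distinct places, and let $y_i\in Y(K_{v_i})$. Choose distinct $a_1,\ldots,a_r\in k$ and an element $t\in K$ such that $t-a_i$ is a uniformizer at $v_i$ for every $i$. Then $K_{v_i}=k((t-a_i))$, so we may assume that $K=k(t)$.

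Let $\ol{Y}$ be a projective closure of $Y$. Each $y_i$ extends to a formal section of $\ol{Y}\times\PP^1\to\PP^1$ at $a_i$. If its closed point lies in $Y\times\PP^1$, we do nothing. Otherwise we blow up this closed point, lift the section, and repeat. We claim that the lifted section eventually passes through a smooth point.

To check this, make the base change to $O=k[[\tau]]$, where $\tau=t-a_i$. In an affine chart of $\ol{Y}$, of codimension $c$ in $\Aff^N$, the section is a vector $\hat{y}\in O^N$. After $s$ blow-ups, the model near the lifted section is the flat closure of the generic fiber in the coordinates $y'$ given by $y=\hat{y}+\tau^sy'$. The generic fiber is smooth at $\hat{y}$. Hence, by the theory of elementary divisors, there are $F_1,\ldots,F_c\in O[y]$ vanishing on it, whose differentials at $\hat{y}$ have the form $\tau^{s_j}\ell_j$, with linear forms $\ell_j$ that are independent modulo $\tau$. For $s>\max_j s_j$,
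$$
\tau^{-s-s_j}F_j(\hat{y}+\tau^sy')\equiv \ell_j(y') \pmod{\tau}.
$$
These $c$ equations define a scheme that is smooth over $O$ along its closed fiber, of relative dimension $\dim Y$. It contains the flat closure, which has the same dimension. So the two coincide near the section, and the claim follows.

Let $U$ be the smooth locus of the variety obtained by doing this for every $i$. It contains $Y\times\PP^1$, and therefore a very free curve. By Theorem \ref{thm:XX}, there are morphisms $\PP^1\to U$ that agree with the lifted sections to any given order at the points $a_i$. Their compositions with $U\to\ol{Y}$ are $k(t)$-points of $\ol{Y}$ arbitrarily close to all the $y_i$. They lie in $Y(k(t))$ once the order is large.
\end{proof}

Now we construct $Y$. Put $D=pd$, and assume that $\nabla f$ is not identically zero. For a vector $w$, write $w^{(p)}$ for the vector of $p$-th powers of its coordinates. Let $g$ be the form obtained from $f$ by taking $p$-th roots of the coefficients, so that
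$$
f(w^{(p)})=g(w)^p,\qquad \nabla f(w^{(p)})=\nabla g(w)^{(p)}.
$$
Let $u=(u_0,\ldots,u_{p-1})$, where each $u_j$ is a vector of $n+1$ variables. Let $\eta=(\eta_0,\eta_1)$ and $\xi=(\xi_0,\xi_1)$ be further variables, and set
$$
w(\eta,u)=\sum_{j=0}^{p-1}\eta_0^{p-1-j}\eta_1^j\,u_j,\qquad
x(\xi,u)=\sum_{j=0}^{p-1}\xi_0^{p-1-j}\xi_1^j\,u_j^{(p)}.
$$
The degree of $g(w(\eta,u))$ in $\eta$ is divisible by $p$. So there are unique polynomials $\Phi_j(\xi,u)$ such that
\begin{equation}\label{eq:phi}
g(w(\eta,u))=\Phi_0(\eta^{(p)},u)+\sum_{j=1}^{p-1}\eta_0^{p-j}\eta_1^j\,\Phi_j(\eta^{(p)},u).
\end{equation}
Here $\Phi_0$ has bidegree $((p-1)d,D)$, and the other $\Phi_j$ have bidegree $((p-1)d-1,D)$. Raising \eqref{eq:phi} to the $p$-th power and writing $\xi=\eta^{(p)}$, we get
\begin{equation}\label{eq:phip}
f(x(\xi,u))=\Phi_0(\xi,u)^p+\sum_{j=1}^{p-1}\xi_0^{p-j}\xi_1^j\,\Phi_j(\xi,u)^p.
\end{equation}
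Define the locally closed subscheme
$$
Y_g=\{\Phi_1=\cdots=\Phi_{p-1}=0,\ \ \nabla f(x(\xi,u))\neq 0\}\subset\PP^1_\xi\times\PP^{p(n+1)-1}_u.
$$
The vector $x(\xi,u)$ has bidegree $(p-1,p)$ and does not vanish on $Y_g$. By \eqref{eq:phip}, we have a morphism
$$
\rho:Y_g\to X_f^{\sm},\qquad (\xi,u)\mapsto \big(x(\xi,u),\Phi_0(\xi,u)\big).
$$

\begin{lem}\label{lem:Y}
The differentials of $\Phi_1,\ldots,\Phi_{p-1}$ with respect to $u$ are linearly independent at every point of $Y_g$. The scheme $Y_g$ is a smooth irreducible variety, and $\rho$ is surjective on $k((t))$-points.
\end{lem}

\begin{proof}
Consider the fiber over $\xi=(1,a)$. The fiber over $(0,1)$ is treated in the same way, after exchanging $\eta_0$ and $\eta_1$. Put $\eta_0=1$ and
$$
A=k[\eta_1]/(\eta_1^p-a)=k[\theta]/(\theta^p),\qquad \theta=\eta_1-a^{1/p}.
$$
The map $u\mapsto w(\eta,u)$ is a linear isomorphism from $k^{p(n+1)}$ to $A^{n+1}$. By \eqref{eq:phi}, the polynomials $\Phi_1,\ldots,\Phi_{p-1}$ are the coordinates of the class of $g(w)$ in $A/k$.

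Write $w=w_0+\theta w_1+\cdots+\theta^{p-1}w_{p-1}$ with $w_j\in k^{n+1}$. Then $x(\xi,u)=w_0^{(p)}$, so the open condition in the definition of $Y_g$ is $\nabla g(w_0)\neq 0$. For $1\leq j\leq p-1$, the coefficient of $\theta^j$ in $g(w)$ is
$$
\nabla g(w_0)\cdot w_j+(\text{a polynomial in } w_0,\ldots,w_{j-1}).
$$
This proves the independence of the differentials. It also shows that the cone over the fiber is an iterated affine bundle over the nonempty open set $\{\nabla g\neq 0\}\subset\Aff^{n+1}$. Thus $Y_g\to\PP^1$ is smooth and surjective with irreducible fibers, and $Y_g$ is smooth and irreducible.

Finally, let $(x,z)$ be a $k((t))$-point of $X_f^{\sm}$. The elements $1,t,\ldots,t^{p-1}$ form a basis of $k((t))$ over its subfield of $p$-th powers. So $x=x(\xi,u)$ for $\xi=(1,t)$ and a unique $u$. Since $f(x)=z^p$, equation \eqref{eq:phip} gives $\Phi_0(\xi,u)=z$ and $\Phi_j(\xi,u)=0$ for $j\geq 1$.
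\end{proof}

Very free sections of $Y_g\to\PP^1$ can be recognized by a computation with polynomials in one variable. We write $\partial_i$ for the partial derivative with respect to $x_i$.

\begin{lem}\label{lem:criterion}
Let $e\geq 2p$ be an integer with $e\equiv -1 \pmod p$. Let $\gamma=(\gamma_0,\ldots,\gamma_n)$ be polynomials in $k[t]$ of degree at most $e$ such that:
\begin{enumerate}
\item[(a)] $g(\gamma)\in k[t^p]$;
\item[(b)] the polynomials $(\partial_ig)(\gamma)$ have no common root, and one of them has degree exactly $(D-1)e$;
\item[(c)] every polynomial of degree at most $De-2p$ is congruent, modulo the subspace $k[t^p]$, to a sum $\sum_i(\partial_ig)(\gamma)\,\delta_i$ with $\deg\delta_i\leq e-2p$.
\end{enumerate}
Then $Y_g$ contains a very free curve.
\end{lem}

\begin{proof}
Write $e=p-1+pe'$, so that $e'\geq 2$. Homogenize $\gamma$ to a vector of forms of degree $e$ in $\eta$, where $t=\eta_1/\eta_0$. There is a unique vector $u(\xi)$ of forms of degree $e'$ such that
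$$
\gamma(\eta)=w\big(\eta,u(\eta^{(p)})\big).
$$
By (a) and \eqref{eq:phi}, we have $\Phi_j(\xi,u(\xi))=0$ for $j\geq 1$. By (b), the vector $\nabla g(\gamma(\eta))$ vanishes nowhere on $\PP^1$. Hence neither $u(\xi)$ nor $\nabla f(x(\xi,u(\xi)))$ vanishes anywhere. So $\sigma(\xi)=(\xi,u(\xi))$ is a section of $Y_g\to\PP^1$.

Note that $(p-1)d-1+De'=de-1$. By Lemma \ref{lem:Y}, the differentials of the $\Phi_j$ give an exact sequence of vector bundles on $\PP^1$,
\begin{equation}\label{eq:E}
0\to\mcE\to\OO(e')^{\oplus p(n+1)}\to\OO(de-1)^{\oplus(p-1)}\to 0.
\end{equation}
By the Euler sequence, $\sigma^*T_{Y_g/\PP^1}$ is a quotient of $\mcE$.

Twist \eqref{eq:E} by $\OO(-2)$. The map $\dot{u}\mapsto w(\eta,\dot{u}(\eta^{(p)}))$ identifies the global sections of the middle term with the vectors $\delta$ of $n+1$ forms of degree $e-2p$ in $\eta$. The expansion used in \eqref{eq:phi} identifies the global sections of the last term with the forms of degree $De-2p$, modulo those in $k[\eta_0^p,\eta_1^p]$. Differentiating \eqref{eq:phi} with respect to $u$, we see that the map between these spaces is
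$$
\delta\mapsto\sum_i(\partial_ig)(\gamma)\,\delta_i.
$$
It is surjective by (c). Since $H^1(\PP^1,\OO(e'-2))=0$, we get $H^1(\PP^1,\mcE(-2))=0$, that is, $\mcE$ is ample. Therefore $\sigma^*T_{Y_g}$, an extension of $T_{\PP^1}$ by $\sigma^*T_{Y_g/\PP^1}$, is ample.
\end{proof}

\begin{rem}
Condition (c) is where the Fano inequality enters. The $\delta_i$ have about $(n+1)e$ coefficients. The polynomials of degree at most $De-2p$ form a space of dimension about $pde$, but its quotient by the $p$-th powers has dimension only about $(p-1)de$.
\end{rem}

As in the work of Zhu \cite{Zhu} and Chen and Zhu \cite{CZ} on general Fano complete intersections, it will be enough to treat one special equation.

\begin{lem}\label{lem:example}
Assume that $n\geq 3$, $D\geq 3$ and $(p-1)d\leq n$. Then there are a form $g$ of degree $D$, an integer $e$ and a vector $\gamma$ satisfying the hypotheses of Lemma \ref{lem:criterion}.
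\end{lem}

\begin{proof}
We start from a multiple cover of a conic, and then deform the equation and the curve together. Put
$$
m=4pD,\qquad e=m+2p-1,\qquad \nu=t^{m/2}+t.
$$
Then $e\equiv-1\pmod p$, $e-2p=m-1$, and
\begin{equation}\label{eq:deg}
e<3m/2,\qquad (D-1)e+m/2<Dm.
\end{equation}
Since $\nu'=1$, a squarefree polynomial in $\nu$ is squarefree as a polynomial in $t$. Let $P_r\subset k[t]$ be the space of polynomials of degree less than $r$, and put
$$
W=P_{Dm}/(P_{Dm}\cap k[t^p]),\qquad \dim W=(p-1)dm.
$$
For a form $a$ of degree $r$ in $x_0,x_1,x_2$, write $\bar{a}=a(1,\nu,\nu^2)$. Every polynomial in $\nu$ of degree at most $2r$ arises in this way.

\medskip
\noindent\emph{Step 1.} We claim that there are forms $b,a_3,\ldots,a_n$ in $x_0,x_1,x_2$, with $\deg b=D-2$, $\deg a_i=D-1$ and $x_1\mid a_3$, such that:
\begin{enumerate}
\item[(i)] the linear map
$$
P_{2m}\oplus P_m^{\oplus(n-2)}\to W,\qquad(\beta,\delta_3,\ldots,\delta_n)\mapsto\bar{b}\beta+\sum_{i\geq 3}\bar{a}_i\delta_i,
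$$
is surjective;
\item[(ii)] $\deg_t\bar{b}=(D-2)m$, and $\bar{b}$ is prime to $\bar{a}_3$.
\end{enumerate}
Both conditions are open on the vector space of such tuples of forms. Condition (ii) holds when $\bar{b}=(\nu-1)^{2D-4}$ and $\bar{a}_3=\nu$. So it remains to satisfy (i) by itself.

Put $\mu=\nu(\nu-1)$, a squarefree polynomial of degree $m$. Choose $b$ and a set of exponents $J$ as follows:
\begin{align*}
p\geq 3:&\qquad \bar{b}=\mu^{D-2}, && J=\{j:\ 1\leq j\leq D-3,\ p\nmid j\};\\
p=2:&\qquad \bar{b}=\mu^{D-3}(\mu+1), && J=\{j:\ 1\leq j\leq D-5,\ 2\nmid j\}.
\end{align*}
In both cases $|J|=(p-1)d-2\leq n-2$. Let $\bar{a}_3,\bar{a}_4,\ldots$ be the powers $\mu^j$ with $j\in J$, in increasing order, and let the remaining $a_i$ be zero. Then $\bar{a}_3$ is $\mu$ or $0$, so we can take $a_3$ divisible by $x_1$.

The space $P_{2m}\oplus P_m^{\oplus J}$ has the same dimension as $W$. Thus it suffices to show that
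$$
h=\bar{b}\beta+\sum_{j\in J}c_j\mu^j,\qquad \beta\in P_{2m},\quad c_j\in P_m,
$$
lies in $k[t^p]$ only when $\beta$ and all the $c_j$ vanish. An element of $k[t^p]$ is a $p$-th power, so its orders of vanishing are divisible by $p$.

If $p\geq 3$, write $\beta=c_{D-2}+c_{D-1}\mu$ with $c_{D-2},c_{D-1}\in P_m$. Then $h=\sum c_j\mu^j$, and all the exponents are prime to $p$. Suppose that some $c_j$ is nonzero, and take the least such $j$. Since $\mu$ has $m$ simple roots, $c_j$ is nonzero at one of them. There $h$ vanishes to order exactly $j$, a contradiction.

If $p=2$, the same argument shows that $c_j=0$ for $j\in J$. Since $D-4$ is even, $\mu(\mu+1)\beta$ is then a square. The polynomial $\mu(\mu+1)=\nu^4+\nu$ is squarefree of degree $2m$, so it divides $\beta$. Hence $\beta=0$, and the claim is proved.

\medskip
\noindent\emph{Step 2.} For $\varepsilon\in k$ and $\delta=(\delta_0,\delta_2,\delta_3,\ldots,\delta_n)\in P_m^{\oplus n}$, put
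\begin{align*}
g_\varepsilon&=(x_0x_2-x_1^2)\,b+\sum_{i\geq 3}x_ia_i+\varepsilon x_1x_3^{D-1},\\
\gamma_{\varepsilon,\delta}&=(1+\delta_0,\ \nu,\ \nu^2+\delta_2,\ \varepsilon t^e+\delta_3,\ \delta_4,\ \ldots,\ \delta_n).
\end{align*}
Along $\gamma_{\varepsilon,\delta}$, the coordinate $x_1$ has degree $m/2$, the coordinate $x_2$ has degree $m$, and $x_3$ has degree at most $e$. The other coordinates have degree less than $m$, and $x_0x_2-x_1^2$ has degree less than $2m$. The terms of $g_\varepsilon$ involving $x_3$ are divisible by $x_1$, so their degree is at most $(D-1)e+m/2$. By \eqref{eq:deg}, we conclude that $g_\varepsilon(\gamma_{\varepsilon,\delta})\in P_{Dm}$. Its class in $W$ defines a morphism of affine spaces
$$
\Psi:\Aff^1\times P_m^{\oplus n}\to W.
$$
We have $\Psi(0,0)=0$. The derivative of $\Psi$ with respect to $\delta$ at the origin is
$$
\delta\mapsto\bar{b}\,(\nu^2\delta_0+\delta_2)+\sum_{i\geq 3}\bar{a}_i\delta_i.
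$$
It is surjective by (i), because $\nu^2P_m+P_m=P_{2m}$. Hence $Z=\Psi^{-1}(0)$ is smooth over $\Aff^1$ at the origin. In particular, every neighborhood of the origin in $Z$ contains points with $\varepsilon\neq 0$.

Next we show that, for $(\varepsilon,\delta)$ near the origin, the polynomials $(\partial_ig_\varepsilon)(\gamma_{\varepsilon,\delta})$ have no common root. The polynomial $(\partial_0g_\varepsilon)(\gamma_{\varepsilon,\delta})$ always has degree at most $(D-1)m$. Indeed, its only term involving $x_3$ is $x_3\,\partial_0a_3$, which has degree at most $e+m/2+(D-3)m$, and we apply \eqref{eq:deg}. At the origin this polynomial is $\nu^2\bar{b}$, of degree exactly $(D-1)m$. So over a neighborhood of the origin its zero scheme is finite. Consequently, the parameters for which all the partial derivatives have a common root form a closed subset of this neighborhood. This subset does not contain the origin, where $\partial_2$ and $\partial_3$ give the coprime polynomials $\bar{b}$ and $\bar{a}_3$.

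We can therefore choose a point $(\varepsilon,\delta)\in Z$ with $\varepsilon\neq 0$, at which the derivative of $\Psi$ with respect to $\delta$ is surjective and the partial derivatives have no common root. Put $g=g_\varepsilon$ and $\gamma=\gamma_{\varepsilon,\delta}$.

\medskip
\noindent\emph{Step 3.} Condition (a) holds because $(\varepsilon,\delta)\in Z$. We have $\partial_1g=\varepsilon x_3^{D-1}+\partial_1g_0$. The form $g_0$ has degree at most one in $x_3$, so
$$
\deg(\partial_1g_0)(\gamma)\leq e+(D-2)m<(D-1)e.
$$
Thus $(\partial_1g)(\gamma)$ has degree exactly $(D-1)e$, and (b) holds.

For (c), take a polynomial of degree at most $De-2p$ and divide it by $(\partial_1g)(\gamma)$. The quotient has degree at most $e-2p$. The remainder has degree less than $(D-1)e$, so it lies in $P_{Dm}$. By the surjectivity of the derivative of $\Psi$, the remainder is congruent modulo $k[t^p]$ to a sum $\sum_{i\neq 1}(\partial_ig)(\gamma)\,\dot{\delta}_i$ with $\deg\dot{\delta}_i\leq m-1=e-2p$. This proves (c).
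\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Y}, the varieties $Y_g$ form a smooth quasi-projective family over the space of forms $g$ of degree $D$ with $\nabla g\not\equiv 0$. By Lemmas \ref{lem:criterion} and \ref{lem:example}, one member contains a very free curve $\sigma$. Since $H^1(\PP^1,\sigma^*T_{Y_g})=0$, the relative scheme of morphisms from $\PP^1$ is smooth over the base at $[\sigma]$ \cite[II.1.7]{Kollar96}. Being very free is an open condition. So $Y_g$ contains a very free curve for all $g$ in a dense open set. The map $g\mapsto f$ is a homeomorphism for the Zariski topology, so the corresponding forms $f$ also fill a dense open set.

Fix such an $f$, a function field $K=k(B)$ and a finite set $S$ of places. By Proposition \ref{prop:open}, $Y_g(K)$ is dense in $\prod_{v\in S}Y_g(K_v)$. By Lemma \ref{lem:Y}, the continuous map
$$
\rho:\prod_{v\in S}Y_g(K_v)\to\prod_{v\in S}X_f^{\sm}(K_v)
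$$
is surjective. Hence the subset $\rho(Y_g(K))$ of $X_f^{\sm}(K)$ is dense in the target.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We use the following result of Koll\'ar (\cite{Kollar95}, \cite[Section V.5]{Kollar96}; see also \cite{CTP}). If $n\geq 3$ and $f$ is a general form of degree $pd\geq 3$, then $X_f$ has isolated singularities, which are resolved by successive blow-ups of singular points. If $\wt{X}$ is this resolution and $\pi:\wt{X}\to\PP^n$ is the projection, there is an injection
$$
\pi^*\OO(pd-n-1)\hookrightarrow\Omega^{n-1}_{\wt{X}}.
$$

Since $\wt{X}$ is smooth, the $K_v$-points of its dense open subset $X_f^{\sm}$ are dense in $\wt{X}(K_v)$. So $\wt{X}$ satisfies weak approximation by Theorem \ref{thm:main}, which is (1).

Since $pd\geq n+1$, the injection gives a nonzero section of $\Omega^{n-1}_{\wt{X}}$. Such a section vanishes along every very free curve, and the deformations of a very free curve cover a dense subset. This proves (2).

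Finally, assume that $pd>n+1$ and that $\wt{X}$ contains a free curve. A general deformation $h$ of it passes through a general point. Then $h$ is not contracted by $\pi$, and the pullback of the injection by $h$ is nonzero. So a line bundle of positive degree maps nontrivially to $h^*\Omega^{n-1}_{\wt{X}}$. This is impossible, because the dual of $h^*\Omega^{n-1}_{\wt{X}}$ is globally generated. This proves (3).
\end{proof}

We close with two comments on the scope of these results.

\begin{rem}
A differential form of degree $n-1$ rules out very free curves, and this is the kind of obstruction used in \cite{ST}. Corollary \ref{cor:main} shows that such a form need not impose any condition on the jets of rational curves. The situation is different for a nonzero $1$-form. It pulls back to zero on $\PP^1$, so it restricts the tangent directions of rational curves and prevents weak approximation over $k(t)$. This happens for the smooth Fano fourfold of Waldron and Witaszek \cite{WW}. Thus weak approximation can either hold or fail for a Fano variety that is not separably uniruled.
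\end{rem}

\begin{rem}
Theorem \ref{thm:main} concerns general covers defined over the algebraically closed constant field. We make no claim about nonconstant families or finite constant fields. Moreover, the Fano varieties $X_f$ in Corollary \ref{cor:main} have isolated singularities. We do not know whether Question \ref{ques} has a positive answer for smooth Fano varieties, or for surfaces.
\end{rem}

\end{document}
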